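\documentclass[11pt,reqno]{amsart}

\usepackage[text={155mm,230mm},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\ac}{\textup{\textexclamdown}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\DDer}{\mathbb D\mathrm{er}\,}
\newcommand{\DR}{\mathrm{DR}_{\mathrm{nc}}}
\newcommand{\Onc}{\Omega_{\mathrm{nc}}}
\newcommand{\Ocom}{\Omega_{\mathrm{com}}}

\title[The bi-symplectic structure of a Koszul Calabi-Yau algebra]
{A short construction of the shifted bi-symplectic structure of a Koszul Calabi-Yau algebra}
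\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $A$ be a Koszul Calabi-Yau algebra of dimension $n$. We give a short proof of the theorem of Chen and Eshmatov \cite{CE} that the cobar construction of its co-unitalized Koszul dual coalgebra is $(2-n)$-shifted bi-symplectic, with $(2-n)$-shifted symplectic DG representation schemes. The proof starts from the definitions. The trace on the Koszul dual algebra is read off from the Hochschild cohomology of three bimodules, its symmetry by counting dimensions. The 2-form is then closed because its boundary is the trace of a commutator.

\noindent{\bf Keywords:} Calabi-Yau algebra, Koszul duality, bi-symplectic structure
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sect:intro}

Calabi-Yau algebras, defined by Ginzburg \cite{Ginzburg}, are associative algebras whose Hochschild homology and cohomology are in Poincar\'e duality. In geometry, Poincar\'e duality produces the shifted symplectic structures of Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV} on moduli spaces. Chen and Eshmatov \cite{CE} found a noncommutative version of this phenomenon, expressed through the bi-symplectic forms of Crawley-Boevey, Etingof and Ginzburg \cite{CBEG}.

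Their theorem reads as follows. Take a Koszul Calabi-Yau algebra $A$ of dimension $n$, with Koszul dual algebra $A^!$ and coalgebra $A^{\ac}$. Adjoin a new co-unit to $A^{\ac}$ and form the cobar construction $\tilde R=\Omega(\tilde A^{\ac})$. Then a volume class of $A$ determines a $(2-n)$-shifted bi-symplectic structure on $\tilde R$, and this induces a $(2-n)$-shifted symplectic structure on each DG representation scheme $\mathrm{Rep}_V(\tilde R)$.

The main difficulty is to show that $A^!$ carries a non-degenerate graded trace. In \cite{CE} this comes from a comparison of two minimal bimodule resolutions, with a reference to \cite{VdB15} and \cite[Proposition 28]{CYZ} for the proof; the sketch in \cite[Proposition 2.8]{CEH} follows the same route. One can instead combine Smith's theorem that $A^!$ is Frobenius \cite[Proposition 5.10]{Smith} with Van den Bergh's computation of the Nakayama automorphism \cite[Theorem 9.2]{VdB97}. Other proofs use Serre duality in the derived category \cite{HVZ2}, or Koszul duality for module and comodule categories \cite{BCL}. All of these carry an algebraic structure, with its signs, across a duality.

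In this paper we show that it is enough to carry dimensions across. To construct the two symplectic structures, we use the Calabi-Yau condition only through the equality
\[
\dim\HH^p(A,M)=\dim\HH_{n-p}(A,M),
\]
and only for three bimodules $M$:
\begin{enumerate}
\item $M=k$ shows that $A^!$ ends with a line in weight $n$, which gives a functional $\tau$;
\item $M=A/A_{\ge2}$ shows that $\tau$ is a graded trace;
\item $M=A$, with trivial left action, shows that $\tau$ is non-degenerate.
\end{enumerate}
We then collect the generators of $\tilde R$ into one element $X\in\tilde R\otimes A^!$ with $\partial X=X^2$. The form of \cite{CE} is $\omega=\tau((dX)^2)$, and it is closed because $\partial((dX)^2)=[X,(dX)^2]$. This identity replaces the cancellation of iterated coproducts in \cite{CE}. Non-degeneracy, both on $\tilde R$ and on $\mathrm{Rep}_V(\tilde R)$, is the invertibility of one scalar matrix, so Van den Bergh's functor on bimodules is not needed. Finally, a few lines identify the volume class, where \cite{CE} appeals to two theorems on cap products and a uniqueness theorem. The resulting statements are Proposition \ref{prop:volume}, Theorem \ref{thm:main} and Corollary \ref{cor:rep}.

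The paper is arranged as follows. In \S\ref{sect:calculus} we fix the definitions of shifted symplectic and bi-symplectic structures. In \S\ref{sect:Koszul} we write down the complex that computes the Hochschild cohomology of a Koszul algebra. In \S\ref{sect:CY} we construct $\tau$ and $\omega$, and in \S\ref{sect:rep} we pass to representation schemes. An example is worked out in \S\ref{sect:example}.

Several of the ingredients are old. The complex in \S\ref{sect:Koszul} is due to Priddy \cite{Priddy} and Van den Bergh \cite{VdB94}, and the duality above to Van den Bergh \cite{VdB98}. Step (3) is a form of Smith's implication from Gorenstein to Frobenius, and its bimodule is the usual one for deducing the Gorenstein property (see, e.g., \cite[\S2]{HVZ1}). The computation with $X$ is the familiar one from Chern-Simons theory \cite{AKSZ}, written in Quillen's language of algebra cochains \cite{Quillen}. The idea of reading an invariant pairing as a constant noncommutative symplectic form is Kontsevich's \cite{Kontsevich}. We have not seen the dimension count of step (2) elsewhere.

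More general results are also known. Yeung \cite{Yeung}, Brav and Dyckerhoff \cite{BD} and Pridham \cite{Pridham} drop the Koszul hypothesis and obtain structures on derived stacks or prestacks from a negative cyclic class, and the twisted case is treated in \cite{CEEL}. We do not reprove these, nor the further results of \cite{CE} on Hochschild complexes, Poisson brackets and quantization.

\begin{convention}
The ground field $k$ has characteristic zero, although we only use $2\ne0$. Gradings are homological, so the differential $\partial$ of a DG algebra has degree $-1$. Commutators $[-,-]$ and tensor products of graded algebras obey the Koszul sign rule. We write $A^e=A\otimes A^{\mathrm{op}}$, $\HH^p(A,M)=\mathrm{Ext}^p_{A^e}(A,M)$ and $\HH_p(A,M)=\mathrm{Tor}_p^{A^e}(A,M)$.
\end{convention}

\section{Some noncommutative calculus}\label{sect:calculus}

This section contains the definitions from \cite{CBEG,CE} that are needed to state the theorem.

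Let $(R,\partial)$ be a DG algebra that is free, as a graded algebra, on finitely many elements $x^\alpha$. Its algebra of forms $\Onc^\bullet R$ is free on the $x^\alpha$ and on symbols $dx^\alpha$ of degree $|x^\alpha|+1$. Both $d$ and $\partial$ extend to it as odd derivations, with $d^2=0$ and $d\partial=-\partial d$. They descend to the \emph{Karoubi-de Rham complex}
\[
\DR^\bullet R=\Onc^\bullet R/[\Onc^\bullet R,\Onc^\bullet R].
\]
The 1-forms $\Onc^1R$ are a free $R$-bimodule on the $dx^\alpha$. The dual bimodule
\[
\DDer R=\Hom_{R^e}(\Onc^1R,R\otimes R)
\]
of \emph{double derivations} is free on the elements $D_\alpha$ that send $dx^\alpha$ to $1\otimes1$ and the other $dx^\beta$ to zero. We have absorbed a shift into the notation: in \cite{CE} these two bimodules are written $\Onc^1R[-1]$ and $\DDer R[1]$.

Each $\Theta\in\DDer R$ extends to a derivation $\Onc^\bullet R\to\Onc^\bullet R\otimes\Onc^\bullet R$ that vanishes on $R$. Its composite with $\phi\otimes\psi\mapsto(-1)^{|\phi||\psi|}\psi\phi$ is the \emph{reduced contraction} $\iota_\Theta$. The form $\iota_\Theta\omega$ depends only on the class of $\omega$ in $\DR^\bullet R$, and it is $R^e$-linear in $\Theta$ \cite[Lemma 2.8.6]{CBEG}. The pairing $(\Theta,\omega)\mapsto\iota_\Theta\omega$ is compatible with $\partial$, since it is built from evaluation, multiplication and the flip. A $\partial$-closed $\omega\in\DR^2R$ of total degree $n$ therefore gives a degree $n$ morphism of DG bimodules
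\begin{equation}\label{eq:contraction}
\DDer R\longrightarrow\Onc^1R,\qquad\Theta\longmapsto\iota_\Theta\omega.
\end{equation}

\begin{definition}[Bi-symplectic structure]\label{def:bisymplectic}
An element $\omega\in\DR^2R$ of total degree $n$ is a \emph{$(2-n)$-shifted bi-symplectic structure} if $d\omega=\partial\omega=0$ and \eqref{eq:contraction} is a quasi-isomorphism. We call it \emph{strict} if \eqref{eq:contraction} is bijective.
\end{definition}

For a commutative DG algebra $S$, a (strict) \emph{$(2-n)$-shifted symplectic structure} is defined by the same conditions. In that case $\omega$ is a 2-form in the ordinary de Rham algebra $\Ocom^\bullet S$, and \eqref{eq:contraction} is replaced by the ordinary contraction $\Hom_S(\Ocom^1S,S)\to\Ocom^1S$.

\section{Koszul algebras and their duals}\label{sect:Koszul}

In this section we review the Koszul model for Hochschild cohomology, with its short proof.

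Let $A=TW/(Q)$, where $W$ has a finite basis $\{w_i\}$ and $Q\subset W\otimes W$. Write $A_j$ for the part of weight $j$, that is, the image of $W^{\otimes j}$. The \emph{Koszul dual coalgebra} $C=A^{\ac}$ has components
\[
C_0=k,\qquad C_1=W,\qquad C_p=\bigcap_{r+s+2=p}W^{\otimes r}\otimes Q\otimes W^{\otimes s}\quad(p\ge2),
\]
with $C_p$ in degree $p$, and its coproduct $\Delta$ is deconcatenation. The \emph{Koszul dual algebra} $E=A^!$ has components $E^p=C_p^*$ in degree $-p$, with product
\begin{equation}\label{eq:product}
uv=(-1)^{pq}\,(u\otimes v)|_{C_{p+q}},\qquad u\in E^p,\ v\in E^q.
\end{equation}
Here $u\otimes v$ denotes the functional $c'\otimes c''\mapsto u(c')v(c'')$ on $C_p\otimes C_q\supset C_{p+q}$. Since $C_p\subset W^{\otimes p}$, the algebra $E$ is generated by the basis $\{\xi_i\}$ of $E^1$ dual to $\{w_i\}$.

The free bimodules $K_p=A\otimes C_p\otimes A$ form a complex $K$, whose differential is the restriction of
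\[
b(1\otimes y_1\cdots y_p\otimes1)=y_1\otimes y_2\cdots y_p\otimes1+(-1)^p\,1\otimes y_1\cdots y_{p-1}\otimes y_p,\qquad y_j\in W.
\]

\begin{definition}[Koszul algebra]
The algebra $A$ is \emph{Koszul} if the \emph{Koszul complex} $K\otimes_Ak=A\otimes C$ is a resolution of $k$.
\end{definition}

\begin{lemma}[Priddy, Van den Bergh]\label{lem:cochains}
If $A$ is Koszul, then $K$ is a resolution of $A$. For every $A$-bimodule $M$, the groups $\HH^p(A,M)$ are the cohomology of $M\otimes E$ with differential
\begin{equation}\label{eq:delta}
\delta(m\otimes u)=\sum_i\big(w_im\otimes\xi_iu-(-1)^p\,mw_i\otimes u\xi_i\big),\qquad u\in E^p.
\end{equation}
\end{lemma}

\begin{proof}
Augment $K$ by the multiplication $K_0\to A$, and filter the result by the subcomplexes $A\otimes C\otimes A_{\ge j}\to A_{\ge j}$. The successive quotients are the exact complexes $(A\otimes C\to k)\otimes A_j$, and the filtration is finite in each total weight. Hence $K$ resolves $A$. On $\Hom_{A^e}(K_p,M)=M\otimes E^p$, composition with $b$ is $(-1)^p\delta$ by \eqref{eq:product}.
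\end{proof}

\section{Calabi-Yau algebras and the bi-symplectic form}\label{sect:CY}

In this section we construct the trace on $E$, and from it the bi-symplectic structure on $\tilde R$.

\begin{definition}[Ginzburg]
An algebra $A$ is \emph{Calabi-Yau of dimension $n$} if it has a bounded resolution $P$ by finitely generated projective bimodules, and the cohomology of $P^\vee=\Hom_{A^e}(P,A^e)$ is concentrated in degree $n$, where it is isomorphic to $A$ as a bimodule.
\end{definition}

In this situation $\Hom_{A^e}(P,M)=P^\vee\otimes_{A^e}M$, and $P^\vee$ is a bounded complex of projectives quasi-isomorphic to a shift of $A$. Taking cohomology gives Van den Bergh's duality
\begin{equation}\label{eq:duality}
\HH^p(A,M)\cong\HH_{n-p}(A,M)
\end{equation}
for every bimodule $M$. We need it only as an isomorphism of vector spaces.

\subsection{The trace and the volume class}

\begin{proposition}\label{prop:trace}
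Let $A$ be Koszul and Calabi-Yau of dimension $n$. Then:
\begin{enumerate}
\item $C_p=0$ for $p>n$, and $C_n$ is spanned by one nonzero element $\eta$;
\item the functional $\tau:E\to k$, $u\mapsto u(\eta)$, vanishes on graded commutators;
\item the pairing $(u,v)\mapsto\tau(uv)$ on $E$ is non-degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $M=k$. Then $\delta=0$, so \eqref{eq:duality} gives $E^p\cong\HH_{n-p}(A,k)$. This is zero for $p>n$, and it is $k$ for $p=n$. In particular $E$ is finite dimensional.

(2) Take $M=A/A_{\ge2}=k\oplus W$. This quotient algebra is commutative, so $\HH_0(A,M)=M/[A,M]=M$. By (1) and \eqref{eq:duality}, the cokernel of
\[
\delta:M\otimes E^{n-1}\longrightarrow M\otimes E^n\cong M
\]
has the same finite dimension as $M$. Hence this map is zero, and for $u\in E^{n-1}$ we get
\[
0=\delta(1\otimes u)=\sum_iw_i\otimes[\xi_i,u].
\]
The $w_i$ are linearly independent in $M$, and $\tau$ vanishes on $E^p$ for $p\ne n$. Thus $\tau[\xi_i,E]=0$ for all $i$. By the identity $[uv,y]=[u,vy]\pm[v,yu]$, the homogeneous $u$ with $\tau[u,E]=0$ span a subalgebra. It contains the generators $\xi_i$, so it is all of $E$.

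(3) Take $M=A$, with $W$ acting by multiplication on the right and by zero on the left. Then $M\otimes_{A^e}K$ is the Koszul complex, so \eqref{eq:duality} gives $\HH^p(A,M)=0$ for $p<n$. Let $0\ne u\in E^p$ with $p<n$. All coboundaries lie in $A_{\ge1}\otimes E$, so $1\otimes u$ is not a coboundary, and therefore not a cocycle. By \eqref{eq:delta}, $u\xi_i\ne0$ for some $i$. Repeating this, we find $v\in E^{n-p}$ with $uv\ne0$, that is, with $\tau(uv)\ne0$. For $p=n$ take $v=1$.
\end{proof}

The next proposition identifies $\eta$. It is not needed for the construction that follows. Since $K$ has length $n$ and $A\otimes_{A^e}K=\Hom_{A^e}(K^\vee,A)$, we have
\[
\HH_n(A,A)=\ker\big(b:A\otimes C_n\to A\otimes C_{n-1}\big)=\Hom_{A^e}\big(\mathrm H^n(K^\vee),A\big).
\]
An element of this space is a \emph{volume class} if it is an isomorphism $\mathrm H^n(K^\vee)\to A$.

\begin{proposition}\label{prop:volume}
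The chain $1\otimes\eta$ is a volume class of $A$.
\end{proposition}

\begin{proof}
The Calabi-Yau condition provides a volume class, which has the form $z\otimes\eta$ with $z\in A$. As a map to $A$ it has image $AzA$, so $AzA=A$. Pairing $b(z\otimes\eta)=0$ with $u\in E^{n-1}$ and using Proposition \ref{prop:trace}(2), we obtain
\[
\sum_i\tau(\xi_iu)\,(zw_i-w_iz)=0.
\]
By Proposition \ref{prop:trace}(3), $z$ commutes with every $w_i$. So $z$ is a central unit, and $1\otimes\eta$ is the composite of $z\otimes\eta$ with the bimodule automorphism $z^{-1}$ of $A$.
\end{proof}

\subsection{The bi-symplectic form}

The reduced coproduct of the co-unitalization $\tilde C=C\oplus k$ is the full coproduct $\Delta(c)=\sum c'\otimes c''$ of $C$. Thus $\tilde R=\Omega(\tilde C)$ is the free algebra on symbols $[c]$ of degree $|c|-1$, linear in $c\in C$, with
\[
\partial[c]=\sum(-1)^{|c'|}[c'][c''].
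\]
Choose a basis $\{c^\alpha\}$ of $C$ with $c^\alpha\in C_{p_\alpha}$. Let $\{e_\alpha\}$ be the dual basis of $E$, and put
\[
x^\alpha=[c^\alpha],\qquad X=\sum_\alpha x^\alpha\otimes e_\alpha\in\tilde R\otimes E.
\]
We work in the graded algebra $\Onc^\bullet\tilde R\otimes E$, on which $d$ and $\partial$ act as derivations through the first factor. The element $X$ has degree $-1$, and $X^2=\sum(-1)^{p_\alpha(p_\beta-1)}x^\alpha x^\beta\otimes e_\alpha e_\beta$. By \eqref{eq:product}, the definition of $\partial$ therefore says exactly that
\begin{equation}\label{eq:MC}
\partial X=X^2.
\end{equation}

Extend $\tau$ to a map $\Onc^\bullet\tilde R\otimes E\to\Onc^\bullet\tilde R$ by $\tau(\phi\otimes u)=\tau(u)\phi$. This map commutes with $d$ and $\partial$. By Proposition \ref{prop:trace}(2), it sends commutators to commutators:
\begin{equation}\label{eq:commutators}
\tau[\phi\otimes u,\psi\otimes v]=(-1)^{|u||\psi|}\,\tau(uv)\,[\phi,\psi].
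\end{equation}

\begin{theorem}[Chen-Eshmatov]\label{thm:main}
Let $A$ be Koszul and Calabi-Yau of dimension $n$. Then
\[
\omega=\tau\big((dX)^2\big)\in\DR^2\tilde R
\]
is a strict $(2-n)$-shifted bi-symplectic structure on $\tilde R$.
\end{theorem}

\begin{proof}
The element $dX$ has degree $0$ and $\tau$ has degree $n$, so $\omega$ has total degree $n$. Clearly $d\omega=0$. From \eqref{eq:MC} we get $\partial(dX)=-d(X^2)=[X,dX]$. Since $\partial$ and $[X,-]$ are both derivations,
\[
\partial\omega=\tau\big[X,(dX)^2\big],
\]
and this is zero in $\DR^2\tilde R$ by \eqref{eq:commutators}.

In coordinates,
\begin{equation}\label{eq:omega}
\omega=\sum_{\alpha,\beta}g_{\alpha\beta}\,dx^\alpha dx^\beta,\qquad g_{\alpha\beta}=(-1)^{p_\alpha p_\beta}\tau(e_\alpha e_\beta).
\end{equation}
By Proposition \ref{prop:trace}, the scalar matrix $g$ is invertible and $g_{\alpha\beta}=(-1)^{p_\alpha p_\beta}g_{\beta\alpha}$. As $|dx^\alpha|=p_\alpha=-|D_\alpha|$, we find
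\begin{equation}\label{eq:basis}
\iota_{D_\gamma}\omega=\sum_\beta g_{\gamma\beta}\,dx^\beta+\sum_\alpha(-1)^{p_\alpha p_\gamma}g_{\alpha\gamma}\,dx^\alpha=2\sum_\beta g_{\gamma\beta}\,dx^\beta.
\end{equation}
So the bimodule map \eqref{eq:contraction} sends a basis to a basis, and is bijective.
\end{proof}

By \eqref{eq:product} we have $\Delta(\eta)=\sum g_{\alpha\beta}\,c^\alpha\otimes c^\beta$. Hence $\omega=\sum d[\eta']\,d[\eta'']$, which is the form attached in \cite{CE} to the volume class $1\otimes\eta$.

\begin{remark}
Strictness, which the proof in \cite{CE} also gives, is an essential part of Theorem \ref{thm:main}. The augmentation ideal of $\tilde R$ is dual to the bar complex $\bigoplus_{m\ge1}E^{\otimes m}$ of the unital algebra $E$, so it is acyclic. It follows that $\Onc^1\tilde R$, a shift of the kernel of the multiplication $\tilde R\otimes\tilde R\to\tilde R$, is acyclic, and by the theorem so is $\DDer\tilde R$. On $\tilde R$, therefore, even the zero form satisfies the quasi-isomorphism condition of Definition \ref{def:bisymplectic}.
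\end{remark}

\section{The symplectic structure on representation schemes}\label{sect:rep}

In this section we substitute matrices for the generators in \eqref{eq:omega}.

Let $V=k^N$. Following Berest, Khachatryan and Ramadoss \cite{BKR}, the DG scheme $\mathrm{Rep}_V(\tilde R)$ is given by the commutative DG algebra $\tilde R_V$ that represents the functor $S\mapsto\Hom_{\mathbf{DGA}}(\tilde R,S\otimes\End V)$. Since $\tilde R$ is free on the $x^\alpha$, this is the free graded commutative algebra on elements $x^\alpha_{ij}$ of degree $|x^\alpha|$, for $1\le i,j\le N$. Its differential is the one for which $\pi:x^\alpha\mapsto(x^\alpha_{ij})$ is a map of DG algebras.

Setting $\pi(dx^\alpha)=(dx^\alpha_{ij})$ extends $\pi$ to an algebra map $\Onc^\bullet\tilde R\to\Ocom^\bullet\tilde R_V\otimes\End V$. It commutes with $d$ and $\partial$, because it does so on generators. The matrix trace over a graded commutative algebra vanishes on commutators. Composing it with $\pi$ thus gives a map
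\[
\Tr:\DR^\bullet\tilde R\longrightarrow\Ocom^\bullet\tilde R_V
\]
that commutes with $d$ and $\partial$, and whose values are invariant under conjugation by $\mathrm{GL}(V)$.

\begin{corollary}\label{cor:rep}
Let $A$ be Koszul and Calabi-Yau of dimension $n$. For every finite dimensional $V$, the form $\Tr(\omega)$ is a strict, $\mathrm{GL}(V)$-invariant, $(2-n)$-shifted symplectic structure on $\tilde R_V$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the invariant form
\[
\Tr(\omega)=\sum_{\alpha,\beta,i,j}g_{\alpha\beta}\,dx^\alpha_{ij}\,dx^\beta_{ji}
\]
has total degree $n$ and is closed under $d$ and $\partial$. As in \eqref{eq:basis}, its contraction with the vector field dual to $dx^\gamma_{ij}$ is $2\sum_\beta g_{\gamma\beta}\,dx^\beta_{ji}$. Since $g$ is invertible, these elements form a basis of $\Ocom^1\tilde R_V$.
\end{proof}

\section{Example: The affine plane}\label{sect:example}

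We close by writing out the construction for the polynomial algebra $A$ in two variables. Here $n=2$, the algebra $E$ is the exterior algebra on $\xi_1,\xi_2$, and we normalize $\tau(\xi_1\xi_2)=1$. Write
\[
X=t\otimes1+x\otimes\xi_1+y\otimes\xi_2+z\otimes\xi_1\xi_2,\qquad |t|=-1,\quad|x|=|y|=0,\quad|z|=1.
\]
Then $\tilde R=k\langle t,x,y,z\rangle$, and \eqref{eq:MC} reads
\[
\partial t=t^2,\qquad\partial x=[t,x],\qquad\partial y=[t,y],\qquad\partial z=[x,y]+[t,z].
\]
The coefficient of $\xi_1\xi_2$ in $(dX)^2$ is $dt\,dz+dz\,dt-dx\,dy+dy\,dx$. The $0$-shifted bi-symplectic structure is therefore
\[
\omega=2\,(dt\,dz-dx\,dy)\in\DR^2\tilde R.
\]
The algebra $\tilde R_V$ is the BRST complex for the Hamiltonian reduction of pairs of matrices $(x,y)$ by $\mathrm{GL}(V)$, with moment map $[x,y]$ and ghost $t$.

\end{document}
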